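\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\col}{\colon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ex}{E}

\begin{document}

\title{Ineffective theta characteristics near nodal and cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperelliptic curve of genus $g$ has $\binom{2g+1}{g}$ ineffective theta characteristics, and it is not known whether any smooth curve has fewer. For large $g$, we rule this out for all curves which specialize to an irreducible rational curve with nodes and cusps. We also show that a positive proportion of the theta characteristics is ineffective when the special fiber has enough cusps.
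\end{abstract}

\maketitle

\section{Introduction}

How many theta constants of a principally polarized abelian variety of dimension $g$ can vanish? Marcucci and Pirola \cite{MP} proved that at least $2^g$ points of order dividing two lie off the theta divisor. Their estimate was improved in \cite{APS}. Pareschi and Salvati Manni \cite{PS} then obtained the bound $3^g$, which is attained by products of elliptic curves. For a hyperelliptic Jacobian the number is
$$B_g:=\binom{2g+1}{g}\sim\frac{2\cdot 4^g}{\sqrt{\pi g}},$$
and it is suggested in \cite{PS} that this value might be extremal once products are excluded.

\smallskip

We study the question for Jacobians. For a smooth curve $C$, the points in question are the theta characteristics without sections, and we denote their number by $N(C)$. On a general curve every even theta characteristic is ineffective, so the difficulty lies entirely with special curves. Beauville \cite{B} found many vanishing theta constants on curves with an involution. In the other direction, we know of no published lower bound for all curves which grows exponentially faster than $3^g$. There are two things to decide:
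\begin{itemize}
\item[(a)] is $N(C)\ge B_g$?
\item[(b)] when is $N(C)$ a positive proportion of $4^g$?
\end{itemize}

We do not answer (a) for all curves. We answer it, in large genus, for all curves which specialize to an irreducible rational curve with nodes and cusps. Neither the position of the singularities nor the smoothing is assumed to be general. The specialization may be a degeneration of complex curves, or the reduction of a single curve over a number field at a prime.

\begin{thm1}
There is an absolute constant $g_0$ with the following property. Let $C$ be a smooth curve of genus $g\ge g_0$ which specializes to an integral rational curve $W$ with only nodes and cusps. Assume that the residue characteristic is $0$ or greater than $g$. Then
$$N(C)\ge\binom{2g+1}{g},$$
and the inequality is strict if $W$ is not hyperelliptic.
\end{thm1}

This is Theorem \ref{main}. The bound is attained by hyperelliptic smoothings of hyperelliptic rational curves. We have not computed $g_0$. Over $\mathbb C$, it follows that (a) holds on a Zariski neighbourhood in $\overline{M}_g$ of every irreducible rational nodal curve with elliptic tails attached (Corollary \ref{moduli}).

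The next two results concern question (b). They hold in every genus and in every residue characteristic other than $2$.

\begin{thm2}
Let $C$ be a smooth curve of genus $g$ which specializes to an integral curve of geometric genus $\gamma$ whose singularities are $n$ cusps, $\tau$ tacnodes and any number of nodes. Then
$$N(C)\ge\frac{n-\tau-4\gamma+4}{4g+4}\cdot 4^g.$$
\end{thm2}

\begin{thm3}
Let $C$ be a smooth curve of genus $g$ which specializes to an integral curve with $g$ cusps. Then
$$N(C)\ge\frac{5g+24}{16g+24}\cdot 4^g.$$
In particular $N(C)\ge B_g$, with strict inequality for $g\ge 4$.
\end{thm3}

Theorem 2 is a special case of Theorem \ref{cusps}, where arbitrary double points are allowed. Theorem 3 is Theorem \ref{allcusps}.

\smallskip

We describe the method. Each theta characteristic of $C$ has a limit on the singular curve $W$, and the number of those with a given limit is a product of local multiplicities. The multiplicity is $2$ at a node (see \cite{Ha}, \cite{Corn}). For theta hyperplanes of general singular curves, Pacini \cite{Pa} found the multiplicities $3$ at a cusp and $4$, $6$ at a tacnode; see also \cite{Cap}. We need these weights for even theta characteristics and for arbitrary curves, so we include a direct proof.

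We then connect the limits by moves at the nodes and at the cusps. Each move changes $h^0$ by exactly one, by the isotropy argument of \cite{M} and \cite{Ha}. It raises $h^0$ only when it takes place at a base point, and Clifford's inequality bounds the number of base points. So $h^0$ is pushed towards $0$, as in the Ehrenfest urn \cite{K}, and this forces many limits to have $h^0=0$. For rational $W$ the resulting estimate has the same leading term as $B_g$. To prove Theorem 1 we determine the sign of the next term.

\smallskip

Section \ref{sec2} collects standard facts on curves with double points, and Section \ref{sec3} computes the multiplicities. The moves are introduced in Section \ref{sec4}. Theorems 2 and 3 are proved in Section \ref{sec5}, and Theorem 1 in Section \ref{sec6}.

\smallskip

Our conventions are as follows. We fix an algebraically closed field $k$ of characteristic different from $2$. Curves are integral and projective, and $g_X$ is the arithmetic genus of a curve $X$. We take $g\ge 1$. A curve is \emph{hyperelliptic} if it has a finite morphism of degree $2$ to $\Ps^1$. A \emph{theta characteristic} of a Gorenstein curve $X$ is a line bundle $\eta$ with $\eta^{\otimes 2}\simeq\omega_X$.

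A \emph{smoothing} of a curve $W$ over $k$ is a flat projective scheme $\mathcal W\ra\Spec R$ with special fiber $W$ and smooth generic fiber, where $R$ is a complete discrete valuation ring with residue field $k$. If $C$ is the geometric generic fiber, we say that $C$ \emph{specializes} to $W$. We replace $R$ by a finite extension whenever convenient. We will use the inequality
\begin{equation}\label{wallis}
B_g=\frac12\binom{2g+2}{g+1}<\frac{2\cdot 4^g}{\sqrt{\pi(g+1)}}.
\end{equation}

\section{Review of curves with double points}\label{sec2}

A \emph{double point of exponent} $r\ge 2$ is a point with complete local ring $k[[x,y]]/(y^2-x^r)$. Nodes, cusps and tacnodes have exponents $2$, $3$ and $4$.

Let $W$ be a curve of genus $g$ and geometric genus $\gamma$, all of whose singular points $p$ are double points, of exponents $r_p$. Fix coordinates $x,y$ at each of them. Let $D_p$ be the Cartier divisor of degree $2$ supported at $p$ with equation $x=0$.

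For $i=(i_p)$ with $0\le i_p\le r_p/2$, let $\nu\col W_i\ra W$ be the partial normalization obtained by adjoining $y/x^{i_p}$ at each $p$. Put $d_p:=r_p-2i_p$. Over $p$, the curve $W_i$ has a double point of exponent $d_p$ if $d_p\ge 2$, and it is smooth otherwise. Since $dx/y$ generates $\omega_W$ at $p$, we have
\begin{equation}\label{adj}
g_{W_i}=\gamma+\sum_p\lfloor d_p/2\rfloor,\qquad
\omega_{W_i}\simeq\nu^*\Big(\omega_W\big(-\textstyle\sum_p i_pD_p\big)\Big).
\end{equation}

Let $b_i$ be the number of points $p$ with $d_p$ even and positive. The group $\Pic^0(W_i)$ is $2$-divisible and its $2$-torsion has order $2^{2\gamma+b_i}$. So this is the number of square roots of any line bundle of even degree on $W_i$. The kernel of the surjection $\Pic(W)\ra\Pic(W_i)$ is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$. Hence $\nu^*$ is surjective on $2$-torsion. For more on theta characteristics of such curves, see \cite{Ha} and \cite{Pi}.

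\subsection{Limits}\label{limits}
Let $\mathcal W$ be a smoothing of $W$. Let $\mathcal F$, $\mathcal F'$ be coherent sheaves on $\mathcal W$, flat over $R$, whose restrictions to $W$ are torsion-free of rank one. If they are isomorphic on the generic fiber, then they are isomorphic. Indeed, a suitable multiple of the given isomorphism extends to a map $\mathcal F\ra\mathcal F'$ which is non-zero on $W$. On $W$ it is injective, hence bijective because the Euler characteristics agree. We call $\mathcal F|_W$ the \emph{limit} of $\mathcal F|_C$.

\subsection{Two classical inequalities}\label{classical}
If $A$ and $B$ are line bundles with non-zero sections on a curve, then
\begin{equation}\label{hopf}
h^0(A)+h^0(B)\le h^0(A\otimes B)+1.
\end{equation}
This holds because multiplication of sections has no zero divisors \cite[III.1]{ACGH}.

Let $\Gamma\subset\Ps^r$, $r\ge 3$, be a non-degenerate curve of degree $e\le 2r+1$. If the characteristic is $0$ or greater than $e$, then Castelnuovo's bound \cite[III.2]{ACGH} gives
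\begin{equation}\label{cast}
g_\Gamma\le\sum_{j\ge 1}\max\{0,\,e-1-j(r-1)\}\le r+3.
\end{equation}
Its proof only requires a general hyperplane section to be in linearly general position. In positive characteristic this is true unless $\Gamma$ is strange \cite{R}. A strange curve has an inseparable projection from a point, so its degree is at least the characteristic.

\section{The multiplicity of a limit theta characteristic}\label{sec3}

Let $W$ be as in Section \ref{sec2}.

\begin{Def}
We denote by $\Omega(W)$ the set of pairs $\xi=(W_i,\eta)$, where $\eta$ is a theta characteristic of $W_i$. We set
$$m(\xi):=h^0(W_i,\eta),\qquad \mu(\xi):=\prod_p\binom{r_p}{i_p}.$$
\end{Def}

The pair $\xi$ is determined by the sheaf $\nu_*\eta$, and we identify the two.

\begin{Prop}\label{mult}
Let $C$ specialize to $W$. Every theta characteristic of $C$ has its limit in $\Omega(W)$, and each $\xi\in\Omega(W)$ is the limit of exactly $\mu(\xi)$ of them.
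\end{Prop}

\begin{proof}
By Weierstrass preparation and completion of the square, the complete local ring of $\mathcal W$ at a singular point $p$ of $W$ is
$$\widehat{\Oc}_p=R[[x,y]]/(y^2-f_p(x)),$$
where $f_p$ is a monic polynomial reducing to $x^{r_p}$. After extending $R$, we have $f_p=\prod_{a\in A_p}(x-a)$. The $r_p$ roots are distinct, because $C$ is smooth. A root $a$ gives a point $P_a=(a,0)$ of $C$. It also gives a relative Cartier divisor $\mathcal D_a=\{x=a\}$, whose fibers are $2P_a$ and $D_p$.

Consider the pairs $(S,\mathcal L)$, where $S=(S_p)$ is a collection of subsets $S_p\subseteq A_p$ and $\mathcal L\in\Pic(\mathcal W)$ is a square root of $\omega_{\mathcal W/R}(\sum_{a\in S}\mathcal D_a)$. Such a pair gives a theta characteristic of $C$:
$$\theta(S,\mathcal L):=\mathcal L|_C\big(-\textstyle\sum_{a\in S}P_a\big).$$
Since $R$ is complete and $2$ is invertible, square roots on $W$ extend uniquely to $\mathcal W$. Let $t$ be the number of singular points of $W$, and $b$ the number of those of even exponent. Then the number of pairs is
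$$2^{\sum r_p}\cdot 2^{2\gamma+b}=2^t\cdot 4^g.$$

Let $\mathcal I_S$ be the ideal of the closure of $\sum_{a\in S}P_a$. At $p$ it is $(y,f_{S_p})$, where $f_{S_p}:=\prod_{a\in S_p}(x-a)$. Its restriction to $W$ is the ideal $I$ given at $p$ by $(y,x^{j_p})$, where $j_p:=|S_p|$. So the limit of $\theta(S,\mathcal L)$ is $\mathcal L|_W\otimes I$.

We claim that every theta characteristic comes from exactly $2^t$ pairs. Assume $\theta(S,\mathcal L)\simeq\theta(S',\mathcal L')$. By Section \ref{limits}, $\mathcal L\otimes\mathcal I_S\simeq\mathcal L'\otimes\mathcal I_{S'}$. Thus $h\cdot(y,f_{S_p})=(y,f_{S'_p})$ for some $h$ in the fraction field of the normal domain $\widehat{\Oc}_p$. Comparing divisors, we see that $h^2f_{S_p}/f_{S'_p}$ is a unit, and units of $\widehat\Oc_p$ are squares. So $f_{S_p}f_{S'_p}$ is a square in $F(\sqrt{f_p})$, where $F$ is the fraction field of $R[[x]]$. This means that $f_{S_p}f_{S'_p}$ or $f_pf_{S_p}f_{S'_p}$ is a square in $F$. By unique factorization, $S'_p$ is either $S_p$ or its complement. Moreover, $S'$ and $\theta(S',\mathcal L')$ determine $\mathcal L'$, again by Section \ref{limits}. Hence each of the $4^g$ theta characteristics comes from at most $2^t$ pairs, and the claim follows by counting.

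Put $i_p:=\min\{j_p,r_p-j_p\}$. Then $I$ is an invertible ideal of $W_i$. Over $p$ it is generated by $x^{j_p}$ if $j_p\le r_p/2$, and by $y$ otherwise. In both cases its square is generated by $x^{i_p+j_p}$. By (\ref{adj}), the limit is therefore $\nu_*\eta$, where $\eta=\nu^*(\mathcal L|_W)\otimes I$ is a theta characteristic of $W_i$.

Finally, fix $\xi=(W_i,\eta)$, and let $z$ be the number of points with $2i_p=r_p$. There are $2^{t-z}\mu(\xi)$ collections $S$ which give $W_i$. For each of them, $2^{b-b_i}=2^z$ choices of $\mathcal L$ give $\eta$. Dividing by $2^t$, we get $\mu(\xi)$.
\end{proof}

We give $\Omega(W)$ the probability measure $\mu/4^g$, and write $\Ex$ for the expectation. By semicontinuity,
\begin{equation}\label{semi}
N(C)\ge 4^g\Prob(m=0).
\end{equation}
The proof shows that the exponents $d_p$ are independent, and that $d_p$ is distributed as $\big|r_p-2|S_p|\big|$ for a uniformly chosen subset $S_p$ of $A_p$. For instance, a node of $W$ survives on $W_i$ with probability $1/2$, and a cusp with probability $1/4$.

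\begin{Exa}\label{hyp}
Let $W$ be hyperelliptic, with equation $y^2=f$ for a binary form $f$ of degree $2g+2$. Lift $f$ to a product $F$ of pairwise non-proportional linear forms over $k[[t]]$. The theta characteristics of $y^2=F$ correspond to the unordered factorizations $F=F_1F_2$, up to scalars, with $\deg F_1=g+1-2m$ and $m\ge 0$ (see \cite{M}). The direct image on $\Ps^1$ of the theta characteristic is
$$\Oc(m-1)e_1\oplus\Oc(-m-1)e_2,\qquad ye_1=F_1e_2,\quad ye_2=F_2e_1.$$
The same formulas describe the limit. So the limit has $m$ sections, and for $m\ge 1$ they generate it wherever $f\ne 0$. By Proposition \ref{mult},
$$4^g\Prob(m=0)=B_g,\qquad 4^g\Prob(m=1)=\binom{2g+2}{g-1}.$$
\end{Exa}

\section{Moves at nodes and cusps}\label{sec4}

Let $n$ be the number of cusps of $W$, and fix $\xi=(X,\eta)\in\Omega(W)$. A point of $X$ is \emph{active} if it is a node of $X$ or if it lies over a cusp of $W$. Let $\rho=\rho(\xi)$ be the number of nodes of $X$, and $s=s(\xi)$ the number of cusps of $W$ which survive on $X$. There are $\rho+s$ singular active points and $n-s$ smooth ones. We set
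$$a=a(\xi):=g_X-\rho-s\ge 0.$$

\begin{Def}
Let $q$ be an active point. The \emph{move at $q$} replaces $\xi$ by the following element $\xi^q$ of $\Omega(W)$.
\begin{itemize}
\item[(i)] If $q$ is a node, we change the sign of the gluing of $\eta$ at $q$.
\item[(ii)] If $q$ is a cusp, let $\nu\col X'\ra X$ be the normalization at $q$, and $q'$ the point over $q$. We set $\xi^q:=(X',\nu^*\eta(-q'))$.
\item[(iii)] If $q$ is smooth, we apply the inverse of (ii).
\end{itemize}
\end{Def}

Case (iii) makes sense because, in (ii), the kernel of $\nu^*$ is $\mathbb G_a$, so (ii) is a bijection between the theta characteristics of $X$ and those of $X'$.

A \emph{base point} of $\xi$ is a point of $X$ where all sections of $\eta$ vanish. If $m(\xi)=0$, every point is a base point.

\begin{Lem}\label{step}
Let $q$ be an active point. If $q$ is a base point of $\xi$, then $m(\xi^q)=m(\xi)+1$. Otherwise $m(\xi^q)=m(\xi)-1$.
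\end{Lem}

\begin{proof}
Let $q$ be a node. Let $\nu\col X'\ra X$ be the normalization at $q$, with branches $q_1,q_2$, and put $M:=\nu^*\eta$. Then $M^{\otimes 2}\simeq\omega_{X'}(q_1+q_2)$, and Riemann--Roch gives $h^0(M)=h^0(M(-q_1-q_2))+1$. The sections of $M(-q_1-q_2)$ descend to both $\xi$ and $\xi^q$, and they vanish at $q$. Let $v$ be any other section of $M$. By the residue theorem, $v^2$ descends to $\omega_X$. Thus $v(q_1)=\pm v(q_2)\ne 0$, when the two fibers are identified by the gluing of $\eta$. So $v$ descends to exactly one of $\xi$ and $\xi^q$, as a section which does not vanish at $q$.

We treat (ii) and (iii) together. In the notation of (ii), put $M:=\nu^*\eta$. Now $h^0(M)=h^0(M(-2q'))+1$. The sections of $M(-2q')$ are sections of both $\eta$ and $M(-q')$, vanishing at $q$ and $q'$ respectively. Let $t=y/x$ be the local parameter at $q'$, and $e$ a generator of $\eta$ at $q$. Then $e^2=(\kappa+O(t^2))\,dt/t^2$ with $\kappa\ne 0$. Any other section of $M$ has the form $v=(v_0+v_1t+\cdots)e$ with $(v_0,v_1)\ne(0,0)$. The residue theorem for $v^2$ gives $2\kappa v_0v_1=0$. If $v_1=0$, then $v$ is a section of $\eta$ which does not vanish at $q$, and it is not a section of $M(-q')$. If $v_0=0$, then $v$ is a section of $M(-q')$ which does not vanish at $q'$, and it is not a section of $\eta$.
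\end{proof}

Let $\beta$ be the number of singular active base points of $\xi$, and $\beta'$ the number of smooth active base points.

\begin{Lem}\label{cliff}
If $m\ge 1$, then $c=c(\xi):=g_X+1-2m-2\beta-\beta'$ is non-negative.
\end{Lem}

\begin{proof}
Let $\nu\col Y\ra X$ be the normalization at the $\beta$ singular active base points, so $g_Y=g_X-\beta$. A section of $\eta$ vanishing at a node or a cusp has at least two zeros over it, counted with multiplicity. Hence there is a line bundle $A\subseteq\nu^*\eta$ of degree $g_X-1-2\beta-\beta'$ with $h^0(A)\ge m$. By Riemann--Roch, $h^0(\omega_Y\otimes A^{-1})=h^0(A)+\beta+\beta'$. Now (\ref{hopf}) gives $2m+\beta+\beta'\le g_Y+1$.
\end{proof}

Give weight $2$ to the moves at singular active points, and weight $2/3$ to the moves at smooth ones. Let $u=u(\xi)$ be the total weight of the moves which raise $m$, and $d=d(\xi)$ the total weight of those which lower it. Thus $d=0$ if $m=0$, and in all cases
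\begin{equation}\label{total}
u+d=2(\rho+s)+\tfrac23(n-s).
\end{equation}

\begin{Prop}\label{flux}
If $m\ge 1$, then
\begin{equation}\label{drift}
d-u\ge 4m-2+2c+\tfrac23(n-s)-2a.
\end{equation}
Moreover, for every function $\phi$ on the non-negative integers,
\begin{equation}\label{balance}
\phi(0)\Ex\big[u\,\one_{m=0}\big]=\Ex\big[\big(d\,\phi(m-1)-u\,\phi(m)\big)\one_{m\ge 1}\big].
\end{equation}
This identity remains true after conditioning on any non-empty subset of $\Omega(W)$ which is stable under the moves.
\end{Prop}

\begin{proof}
By Lemma \ref{step}, $u=2\beta+\frac23\beta'\le g_X+1-2m-c$. Subtracting twice this inequality from (\ref{total}), we get (\ref{drift}).

A move of type (i) preserves $\mu$, and a move of type (ii) multiplies it by $3$. So the product of $\mu(\xi)$ with the weight of a move starting at $\xi$ is the same for the move and for its inverse. Group the moves in inverse pairs. A pair joining the levels $m$ and $m+1$ contributes the same amount to $\Ex[u\,\phi(m)]$ and to $\Ex[d\,\phi(m-1)\one_{m\ge1}]$. Hence these two expectations are equal, which is (\ref{balance}).
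\end{proof}

\section{Curves with many cusps}\label{sec5}

\begin{Thm}\label{cusps}
Let $W$ be a curve of genus $g$ and geometric genus $\gamma$ with only double points, of which $n$ are cusps and $\tau$ are tacnodes. If $C$ specializes to $W$, then
$$N(C)\ge\frac{4^g}{4g+4}\Big(n-\tau-4\gamma+4-2\sum_{r_p\ge 5}\sqrt{r_p}\Big).$$
\end{Thm}

\begin{proof}
Put $Z:=2+\frac23(n-s)-2a$. By (\ref{drift}), $d-u\ge Z$ whenever $m\ge 1$. So (\ref{balance}) with $\phi=1$ gives $\Ex[u\,\one_{m=0}]\ge\Ex[Z\,\one_{m\ge 1}]$. As $\Ex[s]=n/4$, we obtain
\begin{equation}\label{linear}
\Ex\big[(u+Z)\one_{m=0}\big]\ge\Ex[Z]=2+\frac n2-2\Ex[a].
\end{equation}
If $m=0$, then (\ref{total}) gives
\begin{equation}\label{zero}
u+Z=2+2\rho+2s+\tfrac43(n-s)-2a\le 2+2\rho+2n\le 2g+2.
\end{equation}
Therefore $\Prob(m=0)\ge(n+4-4\Ex[a])/(4g+4)$.

By (\ref{adj}), $a$ is the sum of $\gamma$ and of the numbers $\lfloor d_p/2\rfloor$ over the points with $r_p\ge 4$ and $d_p\ge 3$. A tacnode has $d_p=4$ with probability $1/8$, so it contributes $1/4$ to $\Ex[a]$. Any point has $\Ex[d_p^2]=r_p$, so it contributes at most $\sqrt{r_p}/2$. We conclude by (\ref{semi}).
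\end{proof}

\begin{Thm}\label{allcusps}
If $C$ has genus $g$ and specializes to a curve with $g$ cusps, then
$$N(C)\ge B'_g:=\frac{5g+24}{16g+24}\cdot 4^g.$$
Moreover $N(C)\ge B_g$, with strict inequality for $g\ge 4$.
\end{Thm}

\begin{proof}
Here $n=g$ and $\rho=a=0$. Every $\xi$ is obtained from $(\Ps^1,\Oc(-1))$ by $s$ moves, so $m\equiv s\pmod 2$ by Lemma \ref{step}. Since $s$ is binomial with parameters $g$ and $1/4$, we have
$$\Ex[s\,\one_{m=0}]\le\frac12\Ex\big[s+(-1)^ss\big]=\frac g8\,(1-2^{1-g})\le\frac g8.$$
The equality in (\ref{zero}) reads $u+Z=2+\frac43g+\frac23s$. Thus (\ref{linear}) gives
$$\Big(2+\frac{4g}3\Big)\Prob(m=0)\ge 2+\frac g2-\frac g{12},$$
and the first assertion follows from (\ref{semi}).

For $g=1,2,3$ we have $\lceil B'_g\rceil=3,10,35$, and these are the values of $B_g$. Next, $B'_4=128>126=B_4$. Finally $B'_g/B_g$ increases with $g$, because
$$\frac{B'_{g+1}}{B'_g}\cdot\frac{B_g}{B_{g+1}}=\frac{(5g+29)(2g+4)}{(5g+24)(2g+5)}>1.$$
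\end{proof}

\begin{Exa}
Let $f$ be a binary form of degree $2\gamma+2$ with distinct roots. The curve $y^2=f^3$ has genus $3\gamma+2$, geometric genus $\gamma$ and $2\gamma+2$ cusps. It has hyperelliptic smoothings, for which $N(C)/4^g$ tends to $0$ as $\gamma$ grows. So the coefficient $4$ of $\gamma$ in Theorem \ref{cusps} cannot be replaced by a number smaller than $2$.
\end{Exa}

\section{Rational curves with nodes and cusps}\label{sec6}

In this section $W$ is a rational curve whose singularities are $n$ cusps and $\delta=g-n$ nodes. The characteristic of $k$ is $0$ or greater than $g$. The genus is large, and all implied constants are absolute.

Now $a=0$ on $\Omega(W)$. For a set $\Delta$ of nodes of $W$, let $\Omega_\Delta\subseteq\Omega(W)$ consist of the pairs $(X,\eta)$ such that $\Delta$ is the set of nodes of $X$. Each $\Omega_\Delta$ is stable under the moves and has probability $2^{-\delta}$. We set
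$$T=T_\Delta:=n+2|\Delta|,\qquad P_\Delta:=\Prob(m=0\mid\Omega_\Delta).$$
We call $\Delta$ \emph{typical} if $|T-g|\le g^{2/3}$. For uniformly chosen $\Delta$, the difference $T-g$ is a sum of $\delta$ independent signs. Hence $\Delta$ is typical with probability $1-O(g^{-2})$. By symmetry, the mean of $T$ over the typical sets is $g$. By convexity,
\begin{equation}\label{jensen}
2^{-\delta}\sum_{\Delta\text{ typical}}\frac{2}{\sqrt{\pi T_\Delta}}\ge\frac{2}{\sqrt{\pi g}}-O(g^{-2}).
\end{equation}

\subsection{A second order estimate}
We apply (\ref{balance}) to a test function of the kind used in Stein's method \cite{S}. Let
$$\psi(x):=\int_0^\infty e^{-t^2-2xt}\,dt.$$
This function is positive, its derivative is negative, and
$$\psi(0)=\frac{\sqrt\pi}{2},\qquad\psi'(x)=2x\psi(x)-1.$$
For $x\ge 0$, the functions $\psi$, $\psi'$, $(1+x)\psi''$ and $\psi'''$ are bounded.

\begin{Lem}\label{second}
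Let $n\le 5\sqrt g$ and let $\Delta$ be typical. Let $c_0\in\{0,1,2\}$ be such that $c(\xi)\ge c_0$ for all $\xi\in\Omega_\Delta$ with $m(\xi)\ge 4$. Put $\lambda:=\frac n2-2+2c_0$. Then
$$P_\Delta\ge\frac{1-O\big((n+1)/g\big)}{\sqrt T\;\psi\big(\lambda/(2\sqrt T)\big)}.$$
\end{Lem}

\begin{proof}
All probabilities in this proof are conditioned on $\Omega_\Delta$. Put $\eps:=2/\sqrt T$. The number $\lambda/(2\sqrt T)=\lambda\eps/4$ lies in $[-\eps/2,2]$. So the bound to be proved is $O(\eps)$, and we may assume $P_\Delta=O(\eps)$.

We have $u\le 2g$. If $m\ge 1$, then $d\ge u$ by (\ref{drift}), so $d\ge\rho\ge g/4$ by (\ref{total}). Applying (\ref{balance}) to the indicator function of $j-1$, we get $\Prob(m=j)\le 8\Prob(m=j-1)$. In particular
\begin{equation}\label{low}
\Prob(m\le 3)=O(\eps).
\end{equation}

Put $w:=s-n/4$. For $m\ge 1$, the relations (\ref{total}) and (\ref{drift}) become
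\begin{equation}\label{centered}
u+d=T+\tfrac43w,\qquad d-u\ge 4m+\lambda-\tfrac23w-4\cdot\one_{m\le 3}.
\end{equation}
Take $\phi(m):=\psi\big((m+\frac12+\frac\lambda4)\eps\big)$. The argument is non-negative, since $\lambda\ge-2$. For $m\ge 1$, set $x:=(m+\lambda/4)\eps$ and
\begin{align*}
A(m)&:=\tfrac12\big(\phi(m-1)+\phi(m)\big)=\psi(x)+O\big(\eps^2/(1+x)\big),\\
B(m)&:=\tfrac12\big(\phi(m-1)-\phi(m)\big)=-\tfrac{\eps}{2}\psi'(x)+O(\eps^3).
\end{align*}
As $T=4/\eps^2$ and $4m+\lambda=4x/\eps$, the differential equation of $\psi$ gives
$$T\,B(m)+(4m+\lambda)A(m)=\frac2\eps+O(\eps).$$
Let $G(m):=\frac43B(m)-\frac23A(m)$ for $m\ge1$, and $G(0):=G(1)$. Since $A(m)>0$, it follows from (\ref{centered}) that, for $m\ge1$,
\begin{equation}\label{pointwise}
\begin{split}
d\,\phi(m-1)-u\,\phi(m)&=(u+d)B(m)+(d-u)A(m)\\
&\ge\frac2\eps+w\,G(m)-O(\eps)-O(1)\one_{m\le 3}.
\end{split}
\end{equation}

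We claim that $\Ex[w\,G(m)\one_{m\ge 1}]=O(n\eps)$. The function $G$ is bounded, and $G(m+1)-G(m)=O(\eps)$. Write $w=\sum_p(\chi_p-\frac14)$, where $p$ runs over the cusps of $W$ and $\chi_p$ is $1$ if $p$ survives and $0$ otherwise. The move at $p$ divides $\Omega_\Delta$ into pairs $\{\xi,\xi^p\}$, with $\chi_p(\xi)=1$ and $\mu(\xi^p)=3\mu(\xi)$. Such a pair contributes
$$\tfrac34\Prob(\xi)\big(G(m(\xi))-G(m(\xi^p))\big)$$
to $\Ex[(\chi_p-\frac14)G(m)]$. By Lemma \ref{step}, this expectation is $O(\eps)$. Summing over $p$, we get $\Ex[w\,G(m)]=O(n\eps)$. The part where $m=0$ is $O(nP_\Delta)=O(n\eps)$, and the claim follows.

Now insert (\ref{pointwise}) in (\ref{balance}), and use (\ref{low}), the claim and the bound $u\le T+n$. We get
$$\phi(0)(T+n)P_\Delta\ge\frac2\eps(1-P_\Delta)-O\big((n+1)\eps\big).$$
Since $nP_\Delta=O(n\eps)$, division by $T$ gives
$$\Big(\phi(0)+\frac\eps2\Big)P_\Delta\ge\frac{1}{\sqrt T}\Big(1-O\big((n+1)\eps^2\big)\Big).$$
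Finally, $\psi'(x)=-1+O(|x|)$ on $[-1,3]$, so
$\phi(0)+\eps/2=\psi(\lambda\eps/4)+O((n+1)\eps^2)$.
As $\psi(\lambda\eps/4)\ge\psi(2)$, the lemma follows.
\end{proof}

\subsection{Limits with small Clifford index}
Identify the normalization of $W$ with $\Ps^1$. Let $\sigma$ be an involution of $\Ps^1$. A node of $W$ is a \emph{$\sigma$-node} if $\sigma$ exchanges its two branches. A set $\Delta$ of nodes is \emph{$\sigma$-symmetric} if its $2|\Delta|$ branches form a $\sigma$-stable set containing no fixed point of $\sigma$.

\begin{Lem}\label{symmetric}
Let $n\le 4$ and $|\Delta|\ge 10$. Assume that some $\xi\in\Omega_\Delta$ has $m\ge 4$ and $c\le 1$. Then there is an involution $\sigma$ such that $\Delta$ is $\sigma$-symmetric and more than half of its elements are $\sigma$-nodes.
\end{Lem}

\begin{proof}
Write $\xi=(X,\eta)$. The sections of $\eta$ define a morphism $\Phi\col\Ps^1\ra\Ps^{m-1}$, with image $\Gamma$. Removing the base points, we see that
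$$\deg\Phi\cdot\deg\Gamma\le g_X-1-2\beta-\beta'=2m-2+c\le 2m-1.$$
In particular $\deg\Gamma<g$. The map $\Phi$ identifies the two branches of each node of $X$ which is not a base point. By Lemma \ref{cliff}, the number of these nodes is at least
\begin{equation}\label{many}
\rho-\beta\ge\rho-\frac{\rho+s+1-2m}{2}\ge\frac{\rho-5}{2}+m>\max\Big\{m+2,\frac\rho2\Big\}.
\end{equation}
If $\Phi$ were birational, we would have $g_\Gamma>m+2$, contradicting (\ref{cast}). Since $\deg\Gamma\ge m-1$, it follows that $\deg\Phi=2$ and that $\Gamma$ is a rational normal curve. Let $\sigma$ be the involution of $\Phi$. The nodes of $X$ which are not base points are $\sigma$-nodes, and by (\ref{many}) they make up more than half of $\Delta$. If a cusp of $X$ is not a base point, then $\Phi$ is ramified over it, so the point over it is fixed by $\sigma$.

Choose a coordinate $z$ with $\sigma(z)=-z$, and a non-zero section $v$ of $\eta$. Regard $v^2$ as a rational differential on $\Ps^1$. Its poles lie over the singular points of $X$ which are not base points. Over such a node they are simple, with opposite residues. Over such a cusp the pole is at most double, with no residue. In both cases $v^2+\sigma^*v^2$ is regular there. So $v^2+\sigma^*v^2$ is regular on $\Ps^1$, hence zero, and $v^2=h(z^2)\,dz$ for a rational function $h$.

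Therefore the points where $v^2$ has odd order form a $\sigma$-stable set which contains neither $0$ nor $\infty$. Since $\eta^{\otimes 2}\simeq\omega_X$, these points are exactly the branches of the nodes in $\Delta$.
\end{proof}

We call $\Delta$ \emph{special} if it is $\sigma$-symmetric for an involution $\sigma$ such that $W$ has at least $\delta/5$ $\sigma$-nodes.

\begin{Lem}\label{rare}
Let $n\le 4$. Assume that there is no involution $\sigma$ for which all nodes of $W$ are $\sigma$-nodes. Then a uniformly chosen $\Delta$ is special with probability at most $\frac12+o(1)$. It is special and of odd cardinality with probability at most $\frac14+o(1)$.
\end{Lem}

\begin{proof}
Fix $\sigma$, and let $t\ge 1$ be the number of nodes of $W$ which are not $\sigma$-nodes. Suppose that one of these $t$ nodes belongs to some $\sigma$-symmetric set. Then $\sigma$ sends each of its branches to a branch of a different node among the $t$, and a $\sigma$-symmetric set contains both nodes or neither. So $\sigma$-symmetric sets have at most $2^{\lfloor t/2\rfloor}$ different intersections with the set of these $t$ nodes. Hence $\Delta$ is $\sigma$-symmetric with probability at most $2^{-\lceil t/2\rceil}$.

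Two disjoint pairs of points determine an involution of $\Ps^1$. So two distinct involutions have at most one node in common, and for large $\delta$ at most five involutions have $\delta/5$ or more $\sigma$-nodes. If there are at least two, then each has $t\ge\delta/5-1$, and $\Delta$ is special with probability $o(1)$. If there is exactly one, then $\Delta$ is special with probability at most $1/2$. In this case, adding or removing a fixed $\sigma$-node shows that half of the special sets have odd cardinality.
\end{proof}

\subsection{The hyperelliptic bound}

\begin{Thm}\label{main}
There is an absolute constant $g_0$ such that, if $g\ge g_0$ and $C$ specializes to $W$, then $N(C)\ge B_g$. The inequality is strict if $W$ is not hyperelliptic.
\end{Thm}

\begin{proof}
If $n>5\sqrt g$, then $N(C)>B_g$ by Theorem \ref{cusps} and (\ref{wallis}). So we assume $n\le 5\sqrt g$. In the first two cases below we show that $\Prob(m=0)>2/\sqrt{\pi g}$, which gives $N(C)>B_g$ by (\ref{semi}) and (\ref{wallis}).

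\smallskip
\noindent
\emph{First case: $n\ge 5$.} Apply Lemma \ref{second} with $c_0=0$, so that $\lambda\ge n/10$. There is a constant $\kappa>0$ with $\psi(0)/\psi(x)\ge 1+\kappa x$ on $[0,2]$. For typical $\Delta$ and large $g$, we get
$$P_\Delta\ge\frac{2}{\sqrt{\pi T}}\Big(1+\frac{\kappa n}{20\sqrt T}\Big)\Big(1-O\Big(\frac ng\Big)\Big)\ge\frac{2}{\sqrt{\pi T}}\Big(1+\frac{\kappa}{5\sqrt g}\Big).$$
We conclude by (\ref{jensen}).

\smallskip
\noindent
\emph{Second case: $n\le 4$, and there is no $\sigma$ for which all nodes are $\sigma$-nodes.} Let $\Delta$ be typical, so $|\Delta|\ge 2\delta/5$. We choose $c_0=c_0(\Delta)$ as follows.
\begin{itemize}
\item[(i)] If $\Delta$ is not special, we take $c_0=2$. This is allowed by Lemma \ref{symmetric}.
\item[(ii)] If $\Delta$ is special, $n=0$ and $|\Delta|$ is even, we take $c_0=1$. This is allowed because $c=|\Delta|+1-2m-2\beta$ is odd.
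\item[(iii)] Otherwise we take $c_0=0$.
\end{itemize}
By Lemma \ref{rare}, the mean of $c_0$ over the typical sets is at least $1-o(1)$, and at least $\frac54-o(1)$ when $n=0$. In either case, the mean of $\lambda=\frac n2-2+2c_0$ is at least $\frac12-o(1)$. Now $\lambda$ is bounded and $\psi'(0)=-1$, so Lemma \ref{second} reads
$$P_\Delta\ge\frac{2}{\sqrt{\pi T}}+\frac{2\lambda+o(1)}{\pi g}.$$
By (\ref{jensen}),
$$\Prob(m=0)\ge\frac{2}{\sqrt{\pi g}}+\frac{1-o(1)}{\pi g}.$$

\smallskip
\noindent
\emph{Third case: $n\le 4$, and all nodes are $\sigma$-nodes for some $\sigma$.} Let $l\le 4$ be the number of cusps whose preimage in $\Ps^1$ is not fixed by $\sigma$. Let $W'$ be the normalization of $W$ at these cusps, and put $g':=g-l$. The quotient map $\Ps^1\ra\Ps^1/\sigma$ factors through $W'$, so $W'$ is hyperelliptic. If $l=0$, then $W$ is hyperelliptic, and $N(C)\ge B_g$ by Example \ref{hyp} and (\ref{semi}).

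Assume $l\ge 1$. An element $\xi$ of $\Omega(W')$ is also an element of $\Omega(W)$, where its multiplicity is $3^l$ times as large. Let $q$ be one of the $l$ points of $W'$ over the resolved cusps. The double cover $W'\ra\Ps^1$ is \'etale at $q$. If $m(\xi)=1$, then $q$ is not a base point of $\xi$, by Example \ref{hyp}. So $m(\xi^q)=0$, by Lemma \ref{step}. The multiplicity of $\xi^q$ is a third of that of $\xi$. Counting these elements together with those of $\Omega(W')$ with $m=0$, we get
\begin{align*}
N(C)&\ge 3^lB_{g'}+l\,3^{l-1}\binom{2g'+2}{g'-1}\\
&=\Big(\frac34\Big)^l\Big(1+\frac{2l}{3}+o(1)\Big)B_g.
\end{align*}
For $l=1,2,3,4$, the factor $(3/4)^l(1+2l/3)$ equals $\frac54$, $\frac{21}{16}$, $\frac{81}{64}$, $\frac{297}{256}$. These numbers exceed $1$, so $N(C)>B_g$ for large $g$.
\end{proof}

\begin{Cor}\label{moduli}
Let $g\ge\max\{g_0,3\}$ and work over $\mathbb C$. Let $\Sigma\subset\overline M_g$ be the set of stable curves obtained by attaching any number of elliptic tails to an irreducible rational curve with at most nodes. Then $\Sigma$ has a Zariski open neighbourhood in which every smooth curve $C$ satisfies $N(C)\ge B_g$.
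\end{Cor}

\begin{proof}
By semicontinuity, the locus in $M_g$ where $N(C)<B_g$ is closed. Suppose that its closure meets $\Sigma$. Then there is a stable curve over $\mathbb C[[t]]$ with special fiber in $\Sigma$, whose geometric generic fiber $C$ is smooth and has $N(C)<B_g$. By \cite[Theorem 1.1]{HH}, there is a morphism from the stack of stable curves to the stack of pseudostable curves which replaces each elliptic tail by a cusp. So $C$ specializes to an integral rational curve with nodes and cusps, contradicting Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[APS]{APS} R. Auffarth, G. Pareschi, G. P. Pirola, R. Salvati Manni, \emph{Torsion points on theta divisors}, arXiv:1512.09296.

\bibitem[B]{B} A. Beauville, \emph{Vanishing thetanulls on curves with involutions}, arXiv:1206.5411.

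\bibitem[Cap]{Cap} L. Caporaso, \emph{On modular properties of odd theta-characteristics}, arXiv:math/0011154.

\bibitem[Co]{Corn} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[Ha]{Ha} J. Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982), 611--638.

\bibitem[HH]{HH} B. Hassett, D. Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. 361 (2009), 4471--4489.

\bibitem[K]{K} M. Kac, \emph{Random walk and the theory of Brownian motion}, Amer. Math. Monthly 54 (1947), 369--391.

\bibitem[MP]{MP} V. O. Marcucci, G. P. Pirola, \emph{Points of order two on theta divisors}, arXiv:1202.1517.

\bibitem[M]{M} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

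\bibitem[Pa]{Pa} M. Pacini, \emph{Spin curves over non-stable curves}, arXiv preprint, 2006.

\bibitem[PS]{PS} G. Pareschi, R. Salvati Manni, \emph{2-torsion points on theta divisors}, arXiv:1907.07084.

\bibitem[Pi]{Pi} J. Piontkowski, \emph{Theta-characteristics on singular curves}, J. London Math. Soc. (2) 75 (2007), 479--494.

\bibitem[R]{R} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. 276 (1987), 565--579.

\bibitem[S]{S} C. Stein, \emph{Approximate computation of expectations}, IMS Lecture Notes--Monograph Series 7, 1986.

\end{thebibliography}

\end{document}
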